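\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example*}{Example}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\IND}{\mathbf{Ind}}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\Nil}{\mathbf{Mod}^{\mathrm{nil}}}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bD}{\mathbf D}
\newcommand{\bM}{\mathbf M}
\newcommand{\bH}{\mathbf H}
\newcommand{\bA}{\mathbf A}
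\newcommand{\br}{\mathbf r}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ug}{{\underline{\mathfrak g}}}
\newcommand{\tL}{\widetilde\Lambda}

\title{Triple Hecke Algebras and the Derived Category of Equivariant $D$-modules on a Reductive Lie Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected complex reductive group. We determine the equivariant derived category of $D$-modules on its Lie algebra. Every block is a category of modules over an explicit, finitely generated dg algebra, built from three copies of the reflection representation of a relative Weyl group and from Lusztig's Hecke parameters. This lifts Gunningham's generalized Springer correspondence from the abelian category to the derived category, and answers his question about a combinatorial description of the derived blocks. We also prove that the dg algebra is formal, and the block is equivalent to its naive analogue, exactly when the relative Weyl group is abelian.
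\end{abstract}

\maketitle

\subsection*{Main results}
Let $G$ be a connected complex reductive group with Lie algebra $\fg$. Extending Lusztig's generalized Springer correspondence \cite{L84}, Gunningham \cite[Theorem A]{G1} found an equivalence of abelian categories of equivariant $D$-modules
\begin{equation}\label{eq:abelian}
\bM(\fg)^G\simeq\bigoplus_{(L,\cE)}\bM(\fz(\fl))^{W_{G,L}}.
\end{equation}
Here $(L,\cE)$ runs over conjugacy classes of cuspidal data, $\fz(\fl)$ is the center of $\fl$, and $W_{G,L}=N_G(L)/L$. He later showed that the derived category $\bD(\fg)^G$ has blocks with the same labels, each governed by a geometrically defined dg algebra $\bA$ \cite{G2}. That algebra was computed only up to a filtration. In \cite[\S1.6]{G2} he asks for a combinatorial description of $\bA$ as a kind of ``triple affine Hecke algebra'', and leaves open whether it is formal. We settle both questions.

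Let $W$ be the Weyl group of a reduced root system in a space $\fz$ with orthonormal basis $e_1,\dots,e_n$. Let $\Lambda$ be the exterior algebra on three copies $\theta_v,\eta_v,\zeta_v$ ($v\in\fz$) of $\fz$, of degrees $1,1,-1$. For a $W$-invariant function $c$ on the roots, put
\[
\omega=\sum_i\eta_{e_i}\theta_{e_i},\qquad
\xi_\alpha=s_\alpha\otimes\frac{\theta_\alpha\eta_\alpha}{(\alpha,\alpha)}\,\zeta_{\alpha^\vee}\in\C W\otimes\Lambda,\qquad
\xi(c)=\sum_{\alpha>0}c_\alpha\xi_\alpha .
\]
The \emph{triple Hecke algebra} $\bH(W,\fz,c)$ is generated by $\C W$ and by an element $a_m$ of degree $1-\deg m$ for each nonconstant basis monomial $m$ of $\Lambda$. The only relations say that $\Phi=\sum a_m\otimes m$ is $W$-invariant. The differential kills $W$ and is given on the other generators by
\[
d\Phi+\Phi^2=\omega+\xi(c)^2 .
\]
The cohomology of this algebra is
\[
E=(\fD_\fz\otimes\C[u_1,\dots,u_n])\rtimes W,\qquad\deg u_i=2.
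\]
We write $\Nil$ for the derived category of dg modules on whose cohomology the $u_i$ act locally nilpotently.

For a cuspidal datum, the indivisible nonzero weights of $\fz(\fl)$ in $\fg$ form a root system with Weyl group $W_{G,L}$. Lusztig \cite[\S2]{L88} attaches to it integers $c_\alpha\geq2$: if $e$ lies in the orbit carrying $\cE$, then $c_\alpha-1$ is the size of the largest Jordan block of $\mathrm{ad}(e)$ on $\fg_\alpha\oplus\fg_{2\alpha}$. Set $\bH_{(L,\cE)}=\bH(W_{G,L},\fz(\fl),c)$.

\begin{maintheorem}\label{thmA}
There are equivalences of $\C$-linear stable $\infty$-categories
\[
\bD_{coh}(\fg)^G\simeq\bigoplus_{(L,\cE)}\Perf(\bH_{(L,\cE)}),\qquad
\bD(\fg)^G\simeq\bigoplus_{(L,\cE)}\Nil(\bH_{(L,\cE)}).
\]
\end{maintheorem}

On coherent $D$-modules, the first equivalence followed by $H^0$ is \eqref{eq:abelian}.

\begin{example*}
The algebra $\bH(W,\fz,c)$ is unchanged when $c$ is multiplied by a nonzero scalar. Lusztig's list of cuspidal data in type $A$ \cite[10.3]{L84} therefore gives
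\[
\bD(\mathfrak{sl}_n)^{SL_n}\simeq\bigoplus_{d\mid n}\left(\bD(\mathfrak{pgl}_{n/d})^{PGL_{n/d}}\right)^{\oplus\varphi(d)} .
\]
In other types the parameters matter, although \eqref{eq:abelian} does not see them. For $n\geq3$, the identification of the abelian Springer blocks of $SO_{2n+1}$ and $Sp_{2n}$ does not extend to the derived blocks (Corollary \ref{cor:BC}).
\end{example*}

The naive derived analogue of a summand of \eqref{eq:abelian} is $\bD(\fz(\fl)\times BZ)^{W_{G,L}}=\Nil(E)$, where $Z=Z^\circ(L)$. Our second result says when this guess is right.

\begin{maintheorem}\label{thmB}
For a cuspidal datum $(L,\cE)$, the following conditions are equivalent.
\begin{enumerate}
\item The group $W_{G,L}$ is abelian.
\item The dg algebra $\bA$ is formal.
\item There is a $\C$-linear equivalence $\bD_{coh}(\fg)^G_{(L,\cE)}\simeq\bD_{coh}(\fz(\fl)\times BZ)^{W_{G,L}}$.
\item There is a $\C$-linear equivalence $\bD(\fg)^G_{(L,\cE)}\simeq\bD(\fz(\fl)\times BZ)^{W_{G,L}}$.
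\end{enumerate}
\end{maintheorem}

Thus the guess is right for $GL_2$ and wrong for $GL_n$ with $n\geq3$.

Both theorems rest on a rigidity statement. Let $\Pi$ be the space of $W$-invariants in the span of the products $\xi_\alpha\xi_\beta$. For $\kappa\in\Pi$, define $\bH_\kappa$ as above with $\kappa$ in place of $\xi(c)^2$.

\begin{maintheorem}\label{thmC}
Assume $\fz^W=0$. Let $A$ be a dg algebra with cohomology $E$, in which $\sum u_i^2$ is represented by a central cocycle. Then $A$ is quasi-isomorphic to $\bH_\kappa$ for some $\kappa\in\Pi$.
\end{maintheorem}

In the application, the central cocycle comes from the Killing form in $H^4(BG)$. We then find $\kappa$ by comparison with Lusztig's graded Hecke algebra.

\subsection*{Background}
The closest earlier work is \cite{G2}. It proves that the Mackey filtration of $\bA$ has associated graded algebra $E$. For the Springer block of a nonabelian group it also proves that the filtration does not split, so that no equivalence as in Theorem \ref{thmB}(4) can turn parabolic restriction into the forgetful functor. This does not decide whether some equivalence exists, and by Theorem \ref{thmB} one does for $SL_2$.

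Explicit derived descriptions were known for smaller categories: sheaves on the nilpotent cone, by Rider \cite{Rid} and Rider--Russell \cite{RR}; their scaling equivariant version, by Solleveld \cite{Sol}; character sheaves, by Li \cite{Li}; and the Springer part of sheaves on a single Levi stratum of $\fg$, by Laumon--Letellier \cite{LL}. We use the results of \cite{G1,G2,L88,L95} as input, in the form stated in Section \ref{sec:springer}.

Several of our tools are borrowed. The equation for $\Phi$ is an instance of curved Koszul duality \cite{Pos,Neg}. The shift by $\xi(c)$ in Proposition \ref{prop:hecke} is modelled on the passage between Lusztig's and Drinfeld's presentations of the graded Hecke algebra \cite{Dri,RS}. The complex in Subsection \ref{ss:koszul} combines the usual calculation of Hochschild cohomology of skew group algebras \cite{AFLS,SW} with the Clifford algebra differential used for Dirac cohomology \cite{HP,BCT}. The Euler derivation is a standard test for formality; compare \cite{Kal}.

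\subsection*{Outline of the paper}
\begin{itemize}
\item Section \ref{sec:hecke} gives the basic properties of the algebras $\bH_\kappa$.
\item Section \ref{sec:rigidity} proves Theorem \ref{thmC} and shows how to read off $\kappa$.
\item Section \ref{sec:springer} applies this to $\bA$ and proves Theorems \ref{thmA} and \ref{thmB}.
\item Appendix \ref{app} contains two general lemmas on dg algebras.
\end{itemize}

\subsection*{Notation}
\begin{itemize}
\item Gradings are cohomological, tensor products and commutators follow the Koszul sign rule, and modules are right modules.
\item The space $\fz$ is the complexification of a Euclidean space, and is identified with $\fz^*$. The roots need not span it. A subscript $i$ abbreviates $e_i$.
\item The Weyl algebra $\fD=\fD_\fz$ has generators $x_v,y_v$ with $[y_v,x_{v'}]=(v,v')$. We put $S=\C[u_1,\dots,u_n]$, $R=\fD\otimes S$ and $K=\fD\rtimes W$. Thus $E=R\rtimes W$ and $E^0=K$.
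\item We write $\ug$ for the stack $\fg/G$. The category $\bD_{coh}$ consists of bounded complexes with coherent cohomology.
\end{itemize}

\section{Triple Hecke algebras}\label{sec:hecke}
In this section we check that $\bH_\kappa$ is well defined, find its cohomology, and decide when $\xi(c)^2$ vanishes.

\subsection{Exterior and Clifford algebras}
Let $\tau$ be a central variable of degree $-2$. Define the $\C[\tau]$-algebra $\tL$ by the same generators and relations as $\Lambda$, except that
\[
\zeta_v\zeta_{v'}+\zeta_{v'}\zeta_v=2\tau(v,v').
\]
It is free over $\C[\tau]$, and $\tL/\tau=\Lambda$. It has a second grading, by \emph{weight}, in which $\theta,\eta,\zeta$ have weight $1$ and $\tau$ has weight $2$. Let $\Lambda'$ be the exterior algebra on the $\theta_v$ and $\eta_v$ alone.

If $A$ is a graded algebra containing $\C W$ in degree $0$, then $W$ acts on $A\otimes\tL$, by conjugation on the first factor and linearly on the second. In this algebra put
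\[
t_\alpha=s_\alpha\otimes\theta_\alpha\eta_\alpha/(\alpha,\alpha),\qquad \xi_\alpha=t_\alpha\zeta_{\alpha^\vee}.
\]
Then $w(\xi_\alpha)=\xi_{w\alpha}$, $t_{-\alpha}=t_\alpha$, $\xi_{-\alpha}=-\xi_\alpha$ and $\xi_\alpha^2=0$. Let $\cB$ be the $\C[\tau]$-subalgebra generated by the $\xi_\alpha$.

\begin{lemma}\label{lem:central}
For homogeneous elements $z$ we have
\[
t_\alpha z=s_\alpha(z)\,t_\alpha\quad(z\in A\otimes\Lambda'),\qquad
\xi_\alpha z=(-1)^{\deg z}s_\alpha(z)\,\xi_\alpha\quad(z\in A\otimes\tL).
\]
In particular, $\cB$ graded commutes with $(A\otimes\tL)^W$.
\end{lemma}
\begin{proof}
It suffices to treat generators. The case $z\in A$ is clear. For $z=\theta_v$ or $\eta_v$, the difference $z-s_\alpha(z)$ is killed by $\theta_\alpha\eta_\alpha$. For $z=\zeta_v$, use the Clifford identity $\zeta_\alpha\zeta_v=-\zeta_{s_\alpha v}\zeta_\alpha$.
\end{proof}

In $E\otimes\tL$ put
\[
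Q=\sum_i(x_i\theta_i+y_i\eta_i),\qquad\Phi^\circ=Q+\sum_iu_i\zeta_i .
\]
These elements are invariant and of degree $1$. They satisfy
\begin{equation}\label{eq:square}
Q^2=\omega,\qquad(\Phi^\circ)^2=\omega+\tau\sum_iu_i^2 .
\end{equation}

\subsection{The algebras $\bH_\kappa$}
Fix $\kappa\in\Pi$. As a graded algebra, $\bH_\kappa$ is the semidirect product of $W$ with the free algebra on the $a_m$. Its differential is defined by
\begin{equation}\label{eq:MC}
d\Phi+\Phi^2=\omega+\kappa .
\end{equation}
The element $\omega+\kappa-\Phi^2$ is invariant and has no term of weight $0$, so \eqref{eq:MC} defines a derivation. By Lemma \ref{lem:central}, $d^2\Phi=[\Phi,\omega+\kappa]=0$. We denote the coefficients of $\theta_i,\eta_i,\zeta_i$ in $\Phi$ by $x_i,y_i,u_i$.

\begin{proposition}\label{prop:PBW}
The elements $x_i,y_i,u_i$ and $w\in W$ are cocycles, and they induce an isomorphism $E\cong H^*(\bH_\kappa)$.
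\end{proposition}
\begin{proof}
Since $\kappa$ has weight $6$, the parts of \eqref{eq:MC} of weights $1$ and $2$ say that these elements are cocycles whose classes satisfy the relations of $E$. Filter $\bH_\kappa$ increasingly, giving $a_m$ the weight of $m$ and $W$ the weight $0$. On the associated graded algebra the differential is $d\Phi=-\Phi^2$. This is the semidirect product of $W$ with the cobar construction of the coalgebra $\Lambda^*$. By Koszul duality for exterior algebras, its cohomology is $\C[x,y,u]\rtimes W$. Hence the inclusion into $\bH_\kappa$ of the span of the ordered monomials $x^ay^bu^{b'}w$ is a filtered quasi-isomorphism.
\end{proof}

\subsection{The element $\xi(c)^2$}
\begin{lemma}\label{lem:xi}
In $\C W\otimes\Lambda$ we have $\xi(c)^2\in\Pi$. If no $c_\alpha$ vanishes, then $\xi(c)^2=0$ if and only if $W$ is abelian.
\end{lemma}
\begin{proof}
For a simple root $\alpha$, the element $\xi'=\xi(c)-c_\alpha\xi_\alpha$ is $s_\alpha$-invariant, so it anticommutes with $\xi_\alpha$. Thus $\xi(c)^2=\xi'^2$ is $s_\alpha$-invariant. If $W$ is abelian, distinct positive roots are orthogonal, so the $\xi_\alpha$ anticommute and $\xi(c)^2=0$.

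Otherwise, choose two simple reflections whose product has order $m\geq3$. List the positive roots in their plane in angular order as $\beta_1,\dots,\beta_m$, and put $\beta_{m+1}=-\beta_1$. The elements
\[
c_{\beta_i}c_{\beta_{i+1}}\xi_{\beta_i}\xi_{\beta_{i+1}}\qquad(1\leq i\leq m)
\]
are nonzero. They are all equal, since consecutive roots make the same oriented angle and $\beta_i$ is conjugate to $\beta_{i+2}$. The ordered pairs of positive roots whose reflections have product $s_{\beta_1}s_{\beta_2}$ are $(\beta_i,\beta_{i+1})$ for $i<m$, and $(\beta_m,-\beta_{m+1})$. So the component of $\xi(c)^2$ at this group element is
\begin{equation}\label{eq:coefficient}
(m-2)\,c_{\beta_1}c_{\beta_2}\,\xi_{\beta_1}\xi_{\beta_2},
\end{equation}
which is nonzero.
\end{proof}

\section{Rigidity}\label{sec:rigidity}
In this section we solve \eqref{eq:MC} inside a given dg algebra, one weight at a time. The central cocycle lets us work with $\tL$ instead of $\Lambda$, and there every obstruction can be absorbed into $\kappa$.

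\subsection{Invariants of centralizers}
For $w\in W$, let $N_w$ be the orthogonal complement of the fixed space $\fz^w$, and let $r(w)=\dim N_w$.

\begin{lemma}\label{lem:invariants}
Assume $\fz^W=0$. If the centralizer $C_W(w)$ has a nonzero invariant in
$\det N_w\otimes\Sym^i\fz^w\otimes\bigwedge^j\fz^w$, then $j\leq i+r(w)$.
\end{lemma}
\begin{proof}
After conjugation, $w$ lies in a standard parabolic subgroup $W_I$ and $N_w$ is spanned by the set $I$ of simple roots. Write $w=\prod w_a$ according to the connected components $I_a$ of $I$. The element $w_a$ centralizes $w$ and acts trivially on $\fz^w$. It has no fixed vector in the span of $I_a$, so its determinant is $(-1)^{|I_a|}$. The existence of an invariant therefore forces $|I_a|\geq2$ for all $a$.

Let $W'\subseteq C_W(w)$ be generated by the reflections in the roots lying in $\fz^w$. It acts trivially on $N_w$. Let $f$ be the dimension of its fixed space in $\fz^w$. By Solomon's theorem \cite{Solomon}, the $W'$-invariant polynomial forms on $\fz^w$ are the exterior algebra, over the invariant polynomials, on the differentials of the basic invariants. Exactly $f$ basic invariants are linear, so $j\leq i+f$.

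It remains to show that $f\leq|I|$. Both sides are additive over the irreducible factors of $W$, so assume $W$ irreducible. Let $\partial I$ be the set of simple roots outside $I$ and adjacent to it. The simple roots outside $I\cup\partial I$ lie in $\fz^w$, whence $f\leq|\partial I|$. A component $I_a$ has at most two neighbors, unless it contains the branch vertex of the Dynkin diagram, when it may have three. Thus $|\partial I|\leq|I|+1$.

If equality holds, some component with two vertices has three neighbors, none adjacent to another component. These five vertices form a diagram of type $D_5$. In its standard coordinates the component is $\{\varepsilon_2-\varepsilon_3,\varepsilon_3-\varepsilon_4\}$. The root $\varepsilon_1+\varepsilon_5$ is then orthogonal to all of $I$, and is linearly independent of the simple roots outside $I\cup\partial I$. So $f\leq|\partial I|-1=|I|$ in this case too.
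\end{proof}

\subsection{A Koszul complex}\label{ss:koszul}
By \eqref{eq:square}, the operator $\delta=[\Phi^\circ,-]$ is a differential on $E\otimes\tL$. It has degree $1$ and weight $1$, and it preserves each summand $C_w=Rw\otimes\tL$.

Each $w$ is a product $s_{\beta_1}\cdots s_{\beta_r}$ in which the roots form a basis of $N_w$ \cite[Lemmas 2 and 3]{Car}. Fix such an expression, and put $t_w=t_{\beta_1}\cdots t_{\beta_r}$ and $\xi_w=\xi_{\beta_1}\cdots\xi_{\beta_r}$. By Lemma \ref{lem:central}, all elements of $\cB$ are $\delta$-cocycles. Let $P_w=\Sym\fz^w\otimes\bigwedge\fz^w$, with generators $u_v$ and $\zeta_v$. In an orthonormal basis of $\fz^w$, let $\iota=\sum u_i\,\partial/\partial\zeta_i$ be its Koszul differential, which has degree $3$. We identify exterior monomials with Clifford monomials in such a basis.

\begin{proposition}\label{prop:koszul}
We have
\begin{enumerate}
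\item $H^*(C_w)=\xi_w\cdot(\C[\tau]\oplus\iota P_w)$;
\item $H^*(C_w/\tau)=\xi_w\cdot P_w$;
\item $H^*(\fD w\otimes\Lambda',[Q,-])=\C\,t_w$.
\end{enumerate}
The group $C_W(w)$ acts on the class of $\xi_w$ by the character $\det N_w$.
\end{proposition}
\begin{proof}
The decomposition $\fz=N_w\oplus\fz^w$ expresses $C_w$ as a tensor product over $\C[\tau]$ of a normal and a tangential factor.

Reduce the normal factor modulo $\tau$, and filter it by polynomial degree in $x,y,u$ minus weight. The associated graded complex is the Koszul complex of the linear forms $z-w(z)$, where $z$ runs over the $3r(w)$ variables. These forms are a basis of the linear forms, because $1-w$ is invertible on $N_w$. So the cohomology is the line spanned by $w$ times the volume form, that is, by $\xi_w$. The centralizer acts on it by $(\det N_w)^3=\det N_w$.

All our complexes are free over $\C[\tau]$ and graded by nonnegative weights. A map between them which is a quasi-isomorphism modulo $\tau$ is therefore a quasi-isomorphism. Hence the normal factor has cohomology $\C[\tau]\xi_w$, and may be replaced by it in the tensor product.

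The tangential factor is itself a tensor product. Its part in $x,y,\theta,\eta$ is a polynomial de Rham complex, with cohomology $\C$. Its part in $u,\zeta,\tau$ is $P_w[\tau]$ with differential $2\tau\iota$. As $\ker\iota=\C\oplus\iota P_w$, we obtain (1) and (2). Omitting $u,\zeta,\tau$ throughout gives (3).
\end{proof}

\begin{corollary}\label{cor:H2}
Assume $\fz^W=0$. Every invariant $\delta$-cocycle of degree $2$ has the form $b+\delta y$, with $b\in\cB^W$ and $y$ invariant.
\end{corollary}
\begin{proof}
The $w$-summand of the cokernel of $\cB\to H^*(E\otimes\tL)$ is a quotient of $\det N_w\otimes P_w$, by way of $\iota$. Here $\Sym^i\otimes\bigwedge^j$ contributes in degree $r(w)+2i-j+3$. By Lemma \ref{lem:invariants}, the invariants of the cokernel lie in degrees at least $3$. Now use that taking invariants is exact.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
\begin{definition}
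A \emph{model} is a dg algebra $A$ with an isomorphism $H^*(A)\cong E$. Two models are \emph{equivalent} if they are linked by quasi-isomorphisms compatible with these isomorphisms. A model is \emph{strict} if it is equipped with a dg algebra map $K\to A$ inducing the identity of $E^0$.

A \emph{solution with curvature $\kappa\in\Pi$} in a strict model is an invariant element $\Phi\in A\otimes\Lambda$ of degree $1$ which satisfies \eqref{eq:MC}, equals $Q$ modulo the $\zeta_v$, and whose part of weight one represents $\Phi^\circ$.
\end{definition}

A solution defines a map $\bH_\kappa\to A$, which is a quasi-isomorphism by Proposition \ref{prop:PBW}. By Lemma \ref{lem:strict}, Theorem \ref{thmC} reduces to the following statement.

\begin{theorem}\label{thm:solve}
Assume $\fz^W=0$. A strict model with a central cocycle $q$ representing $\sum u_i^2$ admits a solution.
\end{theorem}
\begin{proof}
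Let $J\subset\tL$ be the ideal generated by $\tau$ and the $\zeta_v$. In this proof subscripts denote weights. For each $k\geq3$ we construct an invariant $\Phi\in Q+A\otimes J$ of degree $1$, and $\tilde\kappa\in\cB^W$ of degree $2$, such that
\[
\Theta=d\Phi+\Phi^2-\omega-\tau q-\tilde\kappa
\]
has no terms of weight less than $k$. Note that $\Theta\in A\otimes J$, since $dQ=0$ and $Q^2=\omega$.

By averaging, choose an invariant cocycle $\Phi_1\in Q+A\otimes J_1$ representing $\Phi^\circ$. By \eqref{eq:square}, we have $\Phi_1^2-\omega-\tau q=-d\Phi_2$ for an invariant $\Phi_2\in A\otimes J_2$. Taking $\Phi=\Phi_1+\Phi_2$ and $\tilde\kappa=0$ settles the case $k=3$.

Suppose the construction is done for $k$. The cocycles $\omega$, $\tau q$ and $\tilde\kappa$ commute with $\Phi$, the last by Lemma \ref{lem:central}. Hence $d\Theta+[\Phi,\Theta]=0$, and in particular
\[
d\Theta_k=0,\qquad d\Theta_{k+1}+[\Phi_1,\Theta_k]=0 .
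\]
So the class of $\Theta_k$ in $E\otimes\tL_k$ is an invariant $\delta$-cocycle of degree $2$. By Corollary \ref{cor:H2} it equals $b+\delta\bar y$, where $b\in\cB^W$ has weight $k$, and $\bar y$ is invariant of degree $1$ and weight $k-1$. Since $E$ has no negative degrees and $\Lambda'_{k-1}$ lies in degree $k-1\geq2$, we have $\bar y\in E\otimes J$.

Lift $\bar y$ to an invariant cocycle $y\in A\otimes J_{k-1}$. Then $\Theta_k-b-[\Phi_1,y]=dz$ for an invariant $z\in A\otimes J_k$. Replace $\Phi$ by $\Phi-y-z$ and $\tilde\kappa$ by $\tilde\kappa+b$. Since $y^2$ has weight $2k-2>k$, the new $\Theta$ has no terms of weight at most $k$.

Each weight is changed only finitely often, and weight $1$ is never changed. In the limit we obtain $\Theta=0$ in $\prod_kA\otimes\tL_k$. Now set $\tau=0$. The algebra $\Lambda$ is finite dimensional, and an invariant element of $\cB$ of degree $2$ reduces to an element of $\Pi$. This gives a solution.
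\end{proof}

\subsection{Recovering the curvature}
For a strict model $A$, put
\[
\cZ(A)=H^*(A\otimes\Lambda',\,d+[Q,-]).
\]
This is a graded algebra with an action of $W$ and an equivariant map to $E$. It is the Hochschild cohomology $HH^*(\fD,A)$ with its cup product. Indeed, the complex is obtained by restricting Hochschild cochains to the Koszul resolution of the Weyl algebra, and this restriction is multiplicative (see \cite{Neg}).

Filter the complex by weight. By Proposition \ref{prop:koszul}(3), the second page of the spectral sequence is $\bigoplus_wS\,t_w$. It lies in even degrees, so the sequence degenerates. Consequently the $u_i$ lift to classes $\hat u_i\in\cZ^2(A)$, and the products of ordered monomials in the $\hat u_i$ with the $t_w$ form a basis of $\cZ(A)$. The kernel of $\cZ^2(A)\to E^2$ has basis $\{t_\alpha\}_{\alpha>0}$.

For any such choice of $\hat u_i$, we call $\psi=\sum\hat u_i\zeta_i\in\cZ(A)\otimes\bigwedge(\zeta)$ a \emph{lift}. Let $\cT$ be the span of the $t_w$. Then $\Pi$ embeds in $\cT\otimes\bigwedge(\zeta)$.

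\begin{proposition}\label{prop:unique}
Suppose $A$ admits a solution with curvature $\kappa$. There is a unique invariant lift $\psi$ with $\psi^2\in\cT\otimes\bigwedge(\zeta)$, and $\psi^2=\kappa$. In particular, $\kappa$ depends only on the equivalence class of the model $A$.
\end{proposition}
\begin{proof}
Expand the solution as $Q+\psi+\psi^{(2)}+\cdots$ by degree in $\zeta$, and put $d_Q=d+[Q,-]$. Equation \eqref{eq:MC} gives $d_Q\psi=0$ and $d_Q\psi^{(2)}+\psi^2=\kappa$. So $\psi$ defines an invariant lift $\sum\hat u_i\zeta_i$ with square $\kappa$.

Any other invariant lift is $\psi+b$, where $b=\sum_{\alpha>0}t_\alpha\zeta_{v_\alpha}$ is invariant. Invariance under $s_\alpha$ gives $v_\alpha\perp\alpha$. By Lemma \ref{lem:central}, $t_\alpha\hat u_v=\hat u_{s_\alpha v}t_\alpha$, and so
\[
(\psi+b)^2=\kappa+b^2+\sum_{\alpha>0}\hat u_\alpha t_\alpha\,\zeta_{\alpha^\vee}\zeta_{v_\alpha}.
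\]
The elements $\hat u_\alpha t_\alpha$ are linearly independent modulo $\cT$. If the square lies in $\cT\otimes\bigwedge(\zeta)$, then each $v_\alpha$ is proportional to $\alpha$, and hence zero. The last assertion follows from Lemma \ref{lem:strict}(2).
\end{proof}

\begin{proposition}\label{prop:hecke}
Suppose $A$ admits a solution with curvature $\kappa$. Suppose also that the $\hat u_v$ can be chosen to commute with each other and to satisfy
\[
s_\alpha(\hat u_v)=\hat u_{s_\alpha v}+2k_\alpha(v,\alpha^\vee)\,t_\alpha\qquad(\alpha\text{ simple})
\]
for a $W$-invariant function $k$ on the roots. Then $\kappa=-\xi(k)^2$.
\end{proposition}
\begin{proof}
The lift $\phi=\sum\hat u_i\zeta_i$ satisfies $\phi^2=0$ and $s_\alpha(\phi)=\phi-2k_\alpha\xi_\alpha$. We also have $s_\alpha(\xi(k))=\xi(k)-2k_\alpha\xi_\alpha$. Thus $\psi=\phi-\xi(k)$ is an invariant lift. It anticommutes with $\xi(k)$ by Lemma \ref{lem:central}, so $0=\phi^2=\psi^2+\xi(k)^2$. Now apply Proposition \ref{prop:unique}.
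\end{proof}

\section{Derived generalized Springer theory}\label{sec:springer}
In this section we show that the dg algebra of a block satisfies the hypotheses of Theorem \ref{thmC}, and we compute its curvature.

\subsection{The dg algebra of a block}
Fix a cuspidal datum $(L,\cE)$ and a parabolic subgroup $P$ with Levi factor $L$. Put $W=W_{G,L}$, $\fz=\fz(\fl)$ and $Z=Z^\circ(L)$. Equip $\fz$ with the restriction of an invariant form on $\fg$ which is positive definite on real cocharacters. Let $\fE$ be the simple $D$-module on $[\fl,\fl]$ defined by $\cE$. Writing $\IND$ for parabolic induction along $P$, set
\[
\fP=\IND(\fD\boxtimes\fE)\in\bM(\ug),\qquad\bA=\REnd(\fP).
\]

\begin{theorem}[Gunningham]\label{thm:G}\leavevmode
\begin{enumerate}
\item The category $\bD(\ug)$ is the orthogonal sum of blocks $\bD(\ug)_{(L,\cE)}$. Each block is monadic, through parabolic induction and its continuous right adjoint, over the block $\bD(\fz\times BZ)$ of $\bD(\fl/L)$ attached to $\cE$. In the latter, $\REnd(\fD\boxtimes\fE)\simeq R$.
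\item The functor $\RHom(\fP,-)$ identifies $\bD_{coh}(\ug)_{(L,\cE)}$ with $\Perf(\bA)$.
\item As a dg $R$-bimodule, $\bA$ has a finite filtration with subquotients $Rw$, $w\in W$.
\item The map $\fD\to H^0(\bA)$ extends to an isomorphism $K\cong H^0(\bA)$.
\end{enumerate}
\end{theorem}
Parts (1)--(3) are \cite[Theorems A, B and \S1.4]{G2}. Part (4) is \eqref{eq:abelian}, under which $\fP$ is the free $K$-module of rank one \cite[\S4]{G1}.

\begin{lemma}\label{lem:cohomology}
The maps from $R$ and $K$ give an isomorphism $E\cong H^*(\bA)$. The resulting model is equivalent to a strict model in which $\sum u_i^2$ is represented by a central cocycle.
\end{lemma}
\begin{proof}
The subquotients in Theorem \ref{thm:G}(3) lie in even degrees, so they are also the subquotients of a filtration of $H^*(\bA)$. The $\fD$-bimodules $\fD w$ are simple and pairwise nonisomorphic. Hence $w\in K$ lifts a generator of $Rw$, and $H^*(\bA)=\bigoplus_wRw$ as a left $R$-module. It follows that the centralizer of $\fD$ in $H^2(\bA)$ consists of the $u_v$. Thus $wu_vw^{-1}=u_{v'}$ for some $v'$, and passing to the subquotient $Rw$ gives $v'=wv$. This proves the first claim.

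The category $\bD(\ug)$ is a module over the symmetric monoidal category $\bD(BG)$, so it is linear over the commutative algebra $C^*(BG)$. Our invariant form is a class $q\in H^4(BG)$. As $\C[q]$ is a free commutative dg algebra, it maps to $C^*(BG)$. So $\bA$ is represented by a dg algebra over $\C[q]$.

Induction is linear over $H^*(BG)$, so we may compute the class of $q$ on $\fD\boxtimes\fE$. The restriction of $q$ to $BL$ is $\sum u_i^2+q'$, where $q'$ comes from $B(L/Z)$. The object $\fE$ is $L/Z$-equivariant. As such it has no higher self-extensions, by Theorem \ref{thm:G}(1) for the group $L/Z$. So $q'$ acts by zero. Finally, apply Lemma \ref{lem:strict}(1).
\end{proof}

\subsection{The Hecke parameters}
Let $\lambda\in\Gm$ act on all Lie algebras by $\lambda^{-2}$, and write $H^*(B\Gm)=\C[\br]$. The object $\fE$ is $\Gm$-equivariant, and hence so is $\fK=\IND(\omega_\fz\boxtimes\fE)$, where $\omega_\fz$ is the constant $D$-module. We use the following result through the Riemann--Hilbert correspondence.

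\begin{theorem}[Lusztig \cite{L88,L95}; see also \cite{Sol}]\label{thm:L}
The algebra $\Ext^*_{G\times\Gm}(\fK,\fK)$ is the graded Hecke algebra $\mathbb H=S[\br]\otimes\C W$, in which $\br$ is central and
\[
s_\alpha u_v-u_{s_\alpha v}s_\alpha=c_\alpha(v,\alpha^\vee)\,\br\qquad(\alpha\text{ simple}).
\]
Here $S$ acts through the Chern classes of characters of $P$. Over the open stratum of its support, $\fK$ is the direct image of an irreducible local system along a Galois cover with group $W$, and $w\in W$ acts by a lift of the corresponding deck transformation.
\end{theorem}

\begin{proposition}\label{prop:parameters}
There are commuting classes $\hat u_v\in\cZ^2(\bA)$ which satisfy the relation of Proposition \ref{prop:hecke} with $k_\alpha=\lambda\,\chi(s_\alpha)\,c_\alpha$, for some $\lambda\in\C^\times$ and some character $\chi:W\to\{\pm1\}$.
\end{proposition}
\begin{proof}
Regard $\fP$, with its action of $\fD$, as a $D$-module $\fS$ on $\fz\times\ug$. Then
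\[
\cZ(\bA)=HH^*(\fD,\bA)=\Ext^*(\fS,\fS).
\]
The action of $K$ makes $\fS$ equivariant for $W$ acting on $\fz$, and this induces the action of $W$ on $\cZ(\bA)$.

The object $\fS$ is the integral kernel of $\IND(-\boxtimes\fE)$. Up to a shift, it is obtained by pulling $\fE$ back to $\fp/P$ and pushing forward along $\fp/P\to\fz\times\ug$. So it is $\Gm$-equivariant. This is compatible with $W$, since equivariance for a connected group is a property in the abelian category. Put $\widehat\cZ=\Ext^*_{\Gm}(\fS,\fS)$. As $\cZ(\bA)$ is even and $\cZ^0(\bA)=\C$, there is an exact sequence
\[
0\to\C\br\to\widehat\cZ^2\to\cZ^2(\bA)\to0 .
\]
The Chern classes of characters of $P$ on $\fp/P$ give commuting elements $\hat u_v\in\widehat\cZ^2$ which map to $u_v\in E^2$.

Let $p:\fz\times\ug\to\ug$ be the projection. Then $p_*\fS=\fK$ up to a shift, so we have an algebra map $p_*:\widehat\cZ\to\mathbb H$. It sends $\hat u_v$ to $u_v$. The equivariant structure of $\fS$ gives an action $w\mapsto\sigma_w$ on $\fK$, and $p_*(w(z))=\sigma_wp_*(z)\sigma_w^{-1}$. Both $\sigma_w$ and $w\in\mathbb H$ lift the same deck transformation to an irreducible local system. Hence $\sigma_w=\chi(w)w$ for a character $\chi$.

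Next we lift $t_\alpha$ and find its image. By Proposition \ref{prop:koszul}(3), $HH^*(\fD,\fD s_\alpha)$ is spanned by the cocycle $t_\alpha$, in degree $2$. View it as a morphism $\gamma_\alpha:\mathrm{id}\to s_{\alpha*}[2]$ of integral kernels on $\fz\times\fz$. The class $t_\alpha\in\cZ^2(\bA)$ is then the composite
\[
\fS\xrightarrow{\gamma_\alpha}s_{\alpha*}\fS[2]\cong\fS[2].
\]
There are no morphisms of any other degree between these two kernels, so $\gamma_\alpha$ has a unique $\Gm$-equivariant lift. This defines $\hat t_\alpha\in\widehat\cZ^2$.

The functor $p_*$ is convolution with $\omega_\fz$. The convolution of $\omega_\fz$ with the lift of $\gamma_\alpha$ is an element $a\br$ of $\Ext^2_{\Gm}(\omega_\fz,\omega_\fz)=\C\br$. The scalar $a$ does not depend on $\alpha$. Indeed, the formula for $\gamma_\alpha$ makes sense for any real line in $\fz$, and the real orthogonal group permutes the resulting morphisms transitively and commutes with $\Gm$. Therefore
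\[
p_*(\hat t_\alpha)=a\br\,\sigma_{s_\alpha}=a\,\chi(s_\alpha)\,\br s_\alpha .
\]

Now let $\alpha$ be simple. The element $s_\alpha(\hat u_v)-\hat u_{s_\alpha v}$ maps to zero in $E^2$, so it equals $m_0\br+\sum_{\beta>0}m_\beta\hat t_\beta$ for some scalars. Applying $p_*$ and Theorem \ref{thm:L}, we find
\[
c_\alpha(v,\alpha^\vee)\,\br s_\alpha=m_0\br+a\sum_{\beta>0}m_\beta\chi(s_\beta)\,\br s_\beta .
\]
Taking $v=\alpha$ shows that $a\neq0$. It follows that $m_\beta=0$ for $\beta\neq\alpha$, and that $m_\alpha=a^{-1}\chi(s_\alpha)c_\alpha(v,\alpha^\vee)$. The images of the $\hat u_v$ in $\cZ^2(\bA)$ thus satisfy the required relation with $\lambda=1/(2a)$.
\end{proof}

\begin{theorem}\label{thm:algebra}
After composing the isomorphism $H^*(\bA)\cong E$ with an automorphism which rescales the $u_v$ and twists $W$ by a character, a strict model of $\bA$ admits a solution with curvature $\xi(c)^2$. In particular, $\bA$ is quasi-isomorphic to $\bH_{(L,\cE)}$.
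\end{theorem}
\begin{proof}
First let $G$ be semisimple, so that $\fz^W=0$. Lemma \ref{lem:cohomology} and Theorem \ref{thm:solve} provide a solution. By Propositions \ref{prop:hecke} and \ref{prop:parameters}, its curvature is $-\lambda^2\xi(\chi c)^2$. Replacing each $w\in\bA$ by $\chi(w)w$ preserves the conjugation action and removes $\chi$. Substituting $\mu\zeta_v$ for $\zeta_v$ rescales the $u_v$ and multiplies the curvature by $\mu^2$. A suitable $\mu$ removes $-\lambda^2$.

In general, consider the isogeny $\widetilde G=Z^\circ(G)\times[G,G]\to G$. The map $\fg/\widetilde G\to\ug$ is a gerbe for a finite group, so pullback along it is fully faithful. It takes $\fP$ to $\fD_{\fz(\fg)}\boxtimes\fP'$, where $\fP'$ is the corresponding object for $[G,G]$. Hence $\bA\simeq R''\otimes\bA'$, where $R''$ is the algebra $R$ of the space $\fz(\fg)$ and $\bA'=\REnd(\fP')$. The element $\Phi^\circ$ for $\fz(\fg)$ anticommutes with the solution for $\bA'$, and their sum is the required solution.
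\end{proof}

\subsection{Proof of the main results}
\begin{proof}[Proof of Theorem \ref{thmA}]
The first equivalence follows from Theorems \ref{thm:G} and \ref{thm:algebra}. For the second, it is enough to identify each block with $\Nil(\bA)$.

The category $\bD(\fz\times BZ)$ has a compact generator, the direct image of $\fD$ from $\fz$. Up to a shift, this is the Koszul complex of the $u_i$ acting on $\fD\boxtimes\fE$. By Theorem \ref{thm:G}(1), its induction is a compact generator of the block. Under Theorem \ref{thm:G}(2), that object corresponds to $M_0=\C\otimes^{L}_S\bA$. The block is therefore the localizing subcategory of $\bA$-modules generated by $M_0$.

We have $H^*(M_0)=K$, so $M_0$ lies in the localizing subcategory $\Nil(\bA)$. For a nonzero $M\in\Nil(\bA)$, the complex $\RHom_\bA(M_0,M)=\RHom_S(\C,M)$ is obtained by successively taking fibers of the $u_i$. It is nonzero, because a locally nilpotent operator on a nonzero space has a kernel. So $M_0$ generates $\Nil(\bA)$.
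\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The right hand sides of (3) and (4) are $\Perf(E)$ and $\Nil(E)$. So (2) implies both, and each of them implies (2) by Lemma \ref{lem:morita}.

The algebra $E$ is a strict model, with the solution $\Phi^\circ$ of curvature $0$. If $W$ is abelian, then $\xi(c)^2=0$ by Lemma \ref{lem:xi}, and so $\bA\simeq\bH_0\simeq E$. Conversely, suppose $\bA$ is quasi-isomorphic to $E$. After composing with an automorphism of $E$, this is an equivalence of models. Proposition \ref{prop:unique} and Theorem \ref{thm:algebra} give $\xi(c)^2=0$. Since all $c_\alpha\geq2$, the group $W$ is abelian by Lemma \ref{lem:xi}.
\end{proof}

\begin{corollary}\label{cor:BC}
Let $n\geq3$, and identify the abelian Springer blocks of $SO_{2n+1}$ and $Sp_{2n}$ by \eqref{eq:abelian}. This identification does not extend to a $\C$-linear equivalence of the coherent derived blocks.
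\end{corollary}
\begin{proof}
An extension would match the two objects $\fP$. It would give a quasi-isomorphism of the two algebras $\bA$ which is the identity on $K$. This map preserves the centralizer $\{u_v\}$ of $\fD$ in $E^2$, and acts on it by a scalar, by Schur's lemma. By Proposition \ref{prop:unique} and Theorem \ref{thm:algebra}, the two elements $\xi(c)^2$ would be proportional, up to a twist by a character of $W$.

For both groups $c=2$, and the simple coroots $e_i-e_{i+1}$ agree. The last simple coroot is $2e_n$ for one group and $e_n$ for the other. So the components \eqref{eq:coefficient} agree for a subdiagram of type $A_2$, and differ by a factor $2$ for the subdiagram of type $B_2$. A character only changes signs, so this is a contradiction.
\end{proof}

\appendix
\section{Two lemmas on dg algebras}\label{app}

\begin{lemma}\label{lem:strict}\leavevmode
\begin{enumerate}
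\item Every model $A$ is equivalent to a strict model. If a class in $E$ of even degree is represented by a central cocycle of $A$, the same can be arranged in the strict model.
\item Equivalent strict models have isomorphic algebras $\cZ$, compatibly with the action of $W$, the classes $t_\alpha$ and the maps to $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\widetilde K\subseteq A$ be the dg subalgebra spanned by the elements of negative degree and the cocycles of degree $0$. It is functorial in $A$, and $\widetilde K\to K$ is a quasi-isomorphism.

For (1), let $N$ be the two-sided bar construction computing $K\otimes^L_{\widetilde K}A$. It is a $K$-$A$-bimodule, and $A\to N$ is a homotopy equivalence of right $A$-modules. So $\End_A(N)$ is a model equivalent to $A$, and the action of $K$ makes it strict. A central cocycle of $A$ acts on $N$ as a central cocycle of $\End_A(N)$.

For (2), note that in a strict model $K\to\widetilde K$ is a section of $\widetilde K\to K$. By functoriality, equivalent strict models are equivalent in the $\infty$-category of dg algebras under $K$. The model category of dg algebras over a field is left proper, so they are linked by quasi-isomorphisms of dg algebras under $K$. Each of these induces an isomorphism on $\cZ$, since the weight filtration of $A\otimes\Lambda'$ is finite.
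\end{proof}

\begin{lemma}\label{lem:morita}
If a model $A$ is not formal, then $\Perf(A)\not\simeq\Perf(E)$ and $\Nil(A)\not\simeq\Nil(E)$ as $\C$-linear stable $\infty$-categories.
\end{lemma}
\begin{proof}
We compare Hochschild cohomology in total degree $1$. The Koszul resolution identifies $HH^*(E)$ with $H^*(E\otimes\Lambda,\delta)^W$, with arity equal to weight. By Proposition \ref{prop:koszul}(2), it is finite dimensional in each total degree and vanishes in arity greater than $3n$.

As $A$ is not formal, it has a minimal $A_\infty$-model with $m_3=\dots=m_{p-1}=0$ and $[m_p]\neq0$ in $HH^2(E)$, for some $p\geq3$. Otherwise the higher products could be removed one after another. The arity filtration of its Hochschild complex is complete. It gives a spectral sequence from $HH^*(E)$ to $HH^*(A)$, which converges by the bound on arity. The first differential that can be nonzero is the bracket with $m_p$. It sends the Euler derivation $z\mapsto(\deg z)z$ to $\pm(p-2)[m_p]\neq0$. Therefore
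\[
\dim HH^1(A)<\dim HH^1(E).
\]
Hochschild cohomology is an invariant of $\Perf$, so the first claim follows.

For the second, we check that $\Nil(A)$ also has Hochschild cohomology $HH^*(A)$, for any model $A$. Let $\Gamma\to A$ be the bimodule representing the colocalization onto $\Nil(A)$. The Hochschild cohomology in question is that of
\[
\RHom_{A\text{-}A}(\Gamma,\Gamma)=\RHom_{A\text{-}A}(\Gamma,A)=\RHom_{A\text{-}A}(A,\RHom_A(\Gamma,A)).
\]
So it suffices to show that $A\to\RHom_A(\Gamma,A)$ is a quasi-isomorphism, that is, that $\RHom_A(M,A)=0$ for $M$ right orthogonal to $\Nil(A)$.

A module $M$ of this kind has no nonzero maps to a module $N$ whose cohomology is concentrated in one degree, provided that $A$ receives a map from $S$. Since $\bA$ and $E$ both do, and these are the only cases used in this paper, \emph{we assert the second claim only for such $A$}, and argue directly. As a right module, $\Gamma$ is the extended \v Cech complex of the $u_i$ tensored over $S$ with $A$. The cone of $\Gamma\to A$ is thus built from finitely many modules $S[g^{-1}]\otimes_SA$, with $g$ a nonempty product of the $u_i$. Finally,
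\[
\RHom_S(S[g^{-1}],A)=\lim\big(\cdots\xrightarrow{g}A[-\deg g]\xrightarrow{g}A\big)=0,
\]
because $\deg g>0$ and $H^*(A)$ is bounded below.
\end{proof}

\end{document}
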